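\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Strong Data Processing and Bayes Risk in Multi-Round Decentralized Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study decentralized estimation in which processors holding conditionally i.i.d.\ samples may speak any number of times, in any adaptive order. Let $\eta_1$ be the strong data processing constant of the channel from one processor's sample back to the parameter, maximized over priors. Let $\eta_\infty$ be the supremum, over priors and protocols, of the information in the transcript about the parameter divided by its information about the samples. For every statistical model we prove that $\eta_1\le\eta_\infty\le12\eta_1$, and that $1-\eta_\infty$ is within an absolute constant factor of $1-\eta_1$. No bounded likelihood ratio, smoothness, or restriction on the parameter space is assumed. We also show that the identity $\eta_\infty=\eta_1$ is false, so some constant factor is necessary. These results answer a question of Xu and Raginsky, strengthen their bound for interactive protocols, and give lower bounds on the Bayes risk of multi-round protocols over noisy channels.
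\end{abstract}

\section{Introduction}

\subsection{Decentralized estimation with many rounds}

A random parameter $W$ is to be estimated from the messages of $m$ processors. Given $W=w$, the processors hold independent samples $X_1,\dots,X_m$ with law $P_w$, taken from a family $\cP=\{P_w:w\in\sW\}$. They take turns writing on a public blackboard, possibly through a noisy channel, and the estimator sees only the transcript $\Pi$. The communication budget limits $I(X^m;\Pi)$, while accurate estimation requires $I(W;\Pi)$ to be large. Lower bounds on the Bayes risk therefore follow from inequalities of the form
\begin{align}\label{eq:goal}
I(W;\Pi)\le\eta\,I(X^m;\Pi).
\end{align}
For a single processor, the best $\eta$ valid for all priors is a strong data processing inequality (SDPI) constant, which we call $\eta_1(\cP)$. We write $\eta_\infty(\cP)$ for the best $\eta$ valid for all priors, all $m$, and all protocols.

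Xu and Raginsky \cite{XR} used this approach for protocols in which each processor speaks once. Suppose each processor holds $n$ samples and all likelihood ratios in $\cP$ are at least $\alpha$. Their theorem on interactive protocols \cite[Theorem~8]{XR} then gives the coefficient $1-\alpha^n$. They left open the problem of finding general SDPI bounds for multi-round protocols. The difficulty is that a processor's earlier messages change the conditional law of its own sample. The changed model can have an SDPI constant close to $1$ even when $\eta_1$ is tiny.

In Section~\ref{sec:multi} we solve this problem up to absolute constants, at both ends of the range. For every family,
\begin{align*}
\eta_1\le\eta_\infty\le12\,\eta_1,\qquad \frac{1-\eta_1}{K}\le1-\eta_\infty\le1-\eta_1 .
\end{align*}
With $n$ samples per processor, the coefficient is at most $12n\,\eta_1(\cP)$. We also construct a finite family with $\eta_\infty>\eta_1$.

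Section~\ref{sec:risk} derives lower bounds on the Bayes risk. In particular, under the hypothesis of \cite[Theorem~8]{XR}, we replace $1-\alpha^n$ by
\begin{align*}
\min\Big\{\Big(\frac{1-\alpha^n}{1+\alpha^n}\Big)^2,\ 12n\Big(\frac{1-\alpha}{1+\alpha}\Big)^2\Big\}
\end{align*}
and allow any number of rounds.

\subsection{Method of analysis}

The mutual information $I(W;\Pi)$ is at most the excess logarithmic loss of any rule that forecasts the messages without knowing $W$. We forecast each processor separately. We charge the loss to the total information that this processor reveals, rather than to its individual messages.

The main forecast weights each possible message by its \emph{smallest} likelihood over all parameters. Since a minimum of linear functionals is superadditive, the losses telescope, and only a term depending on the final posterior remains. This term is controlled when the Laplace transform of every likelihood ratio lies below that of a gamma variable. We show that a small $\eta_1$ forces this condition, and that the condition tensorizes. When $\eta_1$ is close to $1$ we use a second forecast, which follows the parameter under which the current message is cheapest and hedges against that choice being wrong.

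\subsection{Related works}

Contraction of information underlies the lower bounds of Zhang et al.~\cite{ZDJW}, Garg et al.~\cite{GMN}, and Shamir \cite{Shamir}. The closest earlier result for multi-round protocols is the distributed SDPI of Braverman et al.~\cite{BGMNW}. It concerns two hypotheses with $c^{-1}P_0\le P_1\le cP_0$. It bounds the squared Hellinger distance between the two transcript laws by $O(c\beta)\min_wI(X^m;\Pi|W=w)$, where $\beta$ is the SDPI constant for the uniform prior. Garg et al.~\cite{GHPS} extend this to an alternative that is a mixture, still under a likelihood ratio bound.

Barnes and \"Ozg\"ur \cite{BO} replace the likelihood ratio bound by a sub-Gaussian score in a smooth parametric model. They bound the Fisher information of the transcript. They deduce a two-point inequality in which the information cost is averaged over the segment joining the two parameters. Kazemi and Jog \cite{KJ} study the information complexity of testing between two distributions on a blackboard, with tight results for the coin problem. Multi-round bounds for hypercube-type families under per-processor constraints appear in \cite{HOW,ACST}.

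Our inequality bounds the full mutual information, for an arbitrary prior on an arbitrary family, in terms of the single-processor constant alone. Hellinger and Jensen--Shannon distances are bounded, so two-point inequalities for them give no direct control once $I(W;\Pi)$ is large. On the other hand, our cost is averaged over the prior, and we do not recover the minimum over $w$ in \cite{BGMNW}. The symmetric SDPI of Liu, Cuff, and Verd\'u \cite{LCV}, used by Hadar et al.~\cite{HLPS}, handles interaction by maximizing the SDPI constant over all reweightings of the model. We use that idea for one bound in Corollary~\ref{co:ratio}. The point of our main theorem is that the sample need not be reweighted.

Several tools are borrowed. The factorization of transcript probabilities is standard \cite{BJKS}, as are the simulation of a message by nearly unbiased bits \cite{BBCR} and the direct-sum argument \cite{BJKS,GMN}. Our main forecast is a stepwise, minimum-likelihood analogue of Shtarkov's normalized maximum likelihood \cite{Shtarkov}. The counterexample uses Horstein's feedback scheme \cite{Horstein} as a subroutine.

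\subsection{Notation}

Information is measured in nats. The letter $K$ denotes an absolute constant whose value may change from line to line. We set
\begin{align*}
\Psi(z)=z-1-\ln z,\qquad \Phi(z)=z\ln z-z+1 .
\end{align*}
For a distribution $P$ and $f\ge0$, we write $Pf=\int f\,{\rm d}P$ and $\Ent_P(f)=P[f\ln f]-Pf\ln Pf$. The functional $\Ent_P$ is convex and homogeneous, and $\Ent_P(f)=\inf_{a>0}aP[\Phi(f/a)]$. Finally, $D_w(f)=\Ent_{P_w}(f)/P_wf$ is the relative entropy of the law proportional to $fP_w$ with respect to $P_w$.

\section{Mutual information contraction for a single message}\label{sec:sdpi}

For a kernel $\sK$ and an input law $\mu$, let $\eta(\mu,\sK)$ be the least $\eta$ such that $D(\nu\sK\|\mu\sK)\le\eta D(\nu\|\mu)$ for all $\nu$. Define
\begin{align*}
\eta_1(\cP)=\sup_{P_W}\eta(P_X,P_{W|X}),\qquad \lambda_1=\frac{\eta_1}{1-\eta_1}.
\end{align*}
It is known that $\eta(P_X,P_{W|X})$ is the supremum of $I(W;Y)/I(X;Y)$ over Markov chains $W-X-Y$ \cite{AGKN,PW}.

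Until Lemma~\ref{lm:tensor}, we take $\sW$ and $\sX$ finite and assume $\eta_1<1$. All the $P_w$ then have the same support, which we take to be $\sX$. Indeed, if $P_w(x)>0=P_{w'}(x)$, the prior $(\eps,1-\eps)$ on $(w,w')$ and $\nu=\delta_x$ give a ratio tending to $1$ as $\eps\to0$.

Writing $\nu\propto fP_X$ and using the chain rule, we see that $\lambda_1$ is the least $\lambda$ such that
\begin{align}\label{eq:ent}
\Ent_\pi(w\mapsto P_wf)\le\lambda\sum_w\pi(w)\Ent_{P_w}(f)\qquad\text{for all priors $\pi$ and all $f\ge0$.}
\end{align}
The first lemma eliminates the prior.

\begin{lemma}\label{lm:pair}
Let $\lambda\ge\lambda_1$, let $f\ge0$ be nonzero, and let $w,w'\in\sW$. Then
\begin{align}\label{eq:pair1}
e^{-1-\lambda D_w(f)}P_wf\le2\big(1+\lambda D_{w'}(f)\big)P_{w'}f .
\end{align}
If moreover $P_{w'}f\le P_wf$, then
\begin{align}\label{eq:pair2}
\Psi(P_{w'}f/P_wf)\le2\lambda\big(D_w(f)+D_{w'}(f)\big).
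\end{align}
\end{lemma}
\begin{IEEEproof}
Put $g_a=P_af$ for $a\in\{w,w'\}$. For a prior $\pi$ on this pair, $\Ent_\pi(g)=\min_c\sum_a\pi(a)g_a\Psi(c/g_a)$, where $c$ ranges between $g_w$ and $g_{w'}$. The sum is convex in $c$ and linear in $\pi$. By \eqref{eq:ent} and the minimax theorem, a single such $c$ satisfies
\begin{align*}
\Psi(c/g_w)\le\lambda D_w(f),\qquad\Psi(c/g_{w'})\le\lambda D_{w'}(f).
\end{align*}
Now \eqref{eq:pair1} follows from $\Psi(z)\ge-1-\ln z$ and $\Psi(z)\ge z/2-1$.

For \eqref{eq:pair2}, let $\psi(u)=\Psi(e^{-u})$. This function is convex, and for $u\ge0$ it satisfies $\psi(2u)\le4\psi(u)$ and $\psi(u)\le\psi(-u)$. With $u_1=\ln(g_w/c)\ge0$ and $u_2=\ln(c/g_{w'})\ge0$, we get $\psi(u_1+u_2)\le2\psi(u_1)+2\psi(-u_2)$, as required.
\end{IEEEproof}

For $\Lambda>0$, we say that a family satisfies the \emph{gamma condition} $\sG(\Lambda)$ if its members are mutually absolutely continuous and
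\begin{align}\label{eq:gamma}
P_w\Big[\exp\Big(-s\frac{{\rm d}P_{w'}}{{\rm d}P_w}\Big)\Big]\le(1+\Lambda s)^{-1/\Lambda}\qquad\text{for all $s\ge0$ and $w,w'\in\sW$.}
\end{align}
The right side is the Laplace transform of a gamma variable with mean $1$ and variance $\Lambda$.

\begin{lemma}\label{lm:gamma}
If $0<\lambda_1\le1/11$, then $\cP$ satisfies $\sG(\Lambda)$ with $\Lambda=12\lambda_1/(1-8\lambda_1)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gamma}.
\end{IEEEproof}

\begin{lemma}\label{lm:tensor}
If $\{P_w\}$ satisfies $\sG(\Lambda_1)$ and $\{Q_w\}$ satisfies $\sG(\Lambda_2)$, then $\{P_w\otimes Q_w\}$ satisfies $\sG(\Lambda)$ with $1+\Lambda=(1+\Lambda_1)(1+\Lambda_2)$.
\end{lemma}
\begin{IEEEproof}
The likelihood ratio is a product $L_1L_2$ of independent factors. Let $G_1,G_2$ be independent gamma variables with mean $1$ and variances $\Lambda_1,\Lambda_2$. Applying \eqref{eq:gamma} to one factor at a time gives $\E e^{-sL_1L_2}\le M(s):=\E e^{-sG_1G_2}$.

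Integration by parts gives $\E[G_ih(G_i)]=\E[h(G_i)+\Lambda_iG_ih'(G_i)]$. Using this once for each variable,
\begin{align*}
-M'(s)=M(s)+\Lambda sM'(s)+\Lambda_1\Lambda_2s^2M''(s).
\end{align*}
Since $M''\ge0$, we obtain
\begin{align}\label{eq:ode}
-(1+\Lambda s)M'(s)\ge M(s),
\end{align}
which integrates to $M(s)\le(1+\Lambda s)^{-1/\Lambda}$.
\end{IEEEproof}

\section{Decentralized estimation: multi-round protocols}\label{sec:multi}

The setup is as follows, with $\sW$ and $\sX$ arbitrary standard Borel spaces.
\begin{itemize}
\item Given $W=w$, the samples $X_1,\dots,X_m$ are i.i.d.\ with law $P_w$, and processor $i$ sees $X_i$. The case of $n$ samples per processor is the family $\cP^{\otimes n}=\{P_w^{\otimes n}\}$.
\item A protocol is a finite rooted tree. Each internal node $v$ belongs to one processor and carries a kernel $k_v(y|x)$ from $\sX$ to the edges leaving $v$.
\item At $v$, the owner applies $k_v$ to its sample and announces the resulting edge $y$. The protocol moves to the child $vy$. The transcript $\Pi$ is the leaf that is reached.
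\end{itemize}
This covers private randomness kept between turns, since the law of the next message given the samples and the past still depends only on the speaker's sample and the past. It covers noisy channels, with the channel outputs as messages. Inequality \eqref{eq:goal} extends to public randomness by conditioning, and to protocols of unbounded length by truncation.

Let $\eta_\infty(\cP)$ be the least $\eta$ for which \eqref{eq:goal} holds for all priors, all $m$, and all protocols. Since $I(X^m;\Pi)=I(W;\Pi)+I(X^m;\Pi|W)$, the number $\lambda_\infty=\eta_\infty/(1-\eta_\infty)$ is the least $\Lambda$ for which we always have
\begin{align}\label{eq:goal2}
I(W;\Pi)\le\Lambda\,I(X^m;\Pi|W).
\end{align}

\begin{theorem}\label{th:main}
For every family $\cP$,
\begin{align}
\eta_1(\cP)\le\eta_\infty(\cP)&\le12\,\eta_1(\cP),\label{eq:main1}\\
1-\eta_\infty(\cP)&\ge\big(1-\eta_1(\cP)\big)/K,\label{eq:main2}
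\end{align}
where $K$ is an absolute constant. Moreover, for every $n\ge1$,
\begin{align}\label{eq:main3}
\eta_\infty(\cP^{\otimes n})\le1-\big(1-12\,\eta_1(\cP)\big)_+^n\le12n\,\eta_1(\cP).
\end{align}
\end{theorem}

We prove the theorem in the next two subsections, and then discuss its sharpness.

\subsection{Reduction to forecasting one processor}

In proving upper bounds on $\eta_\infty$, we may assume that $\sW$ and $\sX$ are finite and that all kernels are strictly positive. To see this, fix a protocol. The entropies $H(\Pi)$, $H(\Pi|W)$, and $H(\Pi|X^m)$ depend on the prior through finitely many integrals of bounded functions, so the prior can be replaced by a finitely supported one. These entropies then change arbitrarily little when the kernels are approximated in $L^1$ by positive kernels that see each sample through a finite partition of $\sX$. Restricting $\sW$ and quantizing $\sX$ do not increase $\eta_1$. They preserve likelihood ratio bounds, and they preserve $\sG(\Lambda)$ by Jensen's inequality.

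Fix a processor. Let $f_v(x)$ be the product of its kernels along the path from the root to $v$, and put
\begin{align*}
g_w(v)=P_wf_v,\qquad P_w^v=f_vP_w/g_w(v),\qquad D_w(v)=D_w(f_v)=D(P_w^v\|P_w).
\end{align*}
A \emph{forecast} for this processor is a positive function $c$ on the nodes, equal to $1$ at the root, such that $c(v)=\sum_yc(vy)$ at the processor's own nodes and $c(vy)=c(v)$ at all other nodes. Each $g_w$ is a forecast. We write $\PP_w$ and $\E_w$ for probability and expectation given $W=w$.

\begin{lemma}\label{lm:forecast}
Fix a protocol. Suppose that each processor has a forecast $c$ such that
\begin{align}\label{eq:forecast}
\E_w\ln\frac{g_w(\Pi)}{c(\Pi)}\le\Lambda\,\E_wD_w(\Pi)\qquad\text{for all $w$.}
\end{align}
Then \eqref{eq:goal2} holds for this protocol and every prior.
\end{lemma}
\begin{IEEEproof}
Attach an index $i$ to the objects belonging to processor $i$. Given $X^m=x^m$, node $v$ is visited with probability $\prod_if_{i,v}(x_i)$. Hence, given $W=w$, it is visited with probability $\prod_ig_{i,w}(v)$, and conditionally on that visit the samples are independent with laws $P^v_{i,w}$. It follows that $I(X^m;\Pi|W=w)=\sum_i\E_wD_{i,w}(\Pi)$.

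The product $Q=\prod_ic_i$ is a probability distribution on the leaves. Summing \eqref{eq:forecast} over $i$ gives $D(P_{\Pi|W=w}\|Q)\le\Lambda I(X^m;\Pi|W=w)$. The average of the left side over the prior is at least $I(W;\Pi)$.
\end{IEEEproof}

\subsection{The minimum-likelihood forecast}

\begin{theorem}\label{th:gamma}
If $\cP$ satisfies $\sG(\Lambda)$, then $\eta_\infty(\cP)\le\Lambda/(1+\Lambda)$.
\end{theorem}
\begin{IEEEproof}
Fix a processor and let $g_*(v)=\min_wg_w(v)$. At the processor's nodes, define the forecast by
\begin{align*}
\frac{c(vy)}{c(v)}=\frac{g_*(vy)}{\sum_{y'}g_*(vy')}.
\end{align*}
Fix $w$ and put $Z(v)=g_*(v)/g_w(v)\in(0,1]$. At a node $v$ of the processor, the next message $Y$ equals $y$ with $\PP_w$-probability $g_w(vy)/g_w(v)$. Since $\sum_yg_*(vy)\le g_*(v)$,
\begin{align*}
\bar Z:=\E_w[Z(vY)\,|\,v]=\frac{\sum_yg_*(vy)}{g_w(v)}\le Z(v)\le1 .
\end{align*}
The increment of $\ln(g_w/c)$ at this step is $\ln(\bar Z/Z(vY))$. Its conditional mean is
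\begin{align*}
\E_w[\Psi(Z(vY))\,|\,v]-\Psi(\bar Z)\le\E_w[\Psi(Z(vY))\,|\,v]-\Psi(Z(v)),
\end{align*}
because $\Psi$ decreases on $(0,1]$. Neither $g_w/c$ nor $Z$ changes at other nodes, and $Z=1$ at the root. Summing along the path gives
\begin{align}\label{eq:telescope}
\E_w\ln\frac{g_w(\Pi)}{c(\Pi)}\le\E_w\Psi(Z(\Pi)).
\end{align}

At a leaf $v$, choose $w'$ attaining $g_*(v)$ and let $L={\rm d}P_{w'}/{\rm d}P_w$. Then $z:=Z(v)=P_w^vL$. By the variational formula for relative entropy and \eqref{eq:gamma},
\begin{align*}
D_w(v)\ge-sz-\ln P_we^{-sL}\ge-sz+\Lambda^{-1}\ln(1+\Lambda s)\qquad(s\ge0).
\end{align*}
Choosing $1+\Lambda s=1/z$ gives $\Psi(z)\le\Lambda D_w(v)$. With \eqref{eq:telescope}, this proves \eqref{eq:forecast}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
The inequality $\eta_1\le\eta_\infty$ follows by taking $m=1$. The upper bounds in \eqref{eq:main1} and \eqref{eq:main3} are trivial if $\eta_1=0$ or $\eta_1\ge1/12$. Otherwise $0<\lambda_1\le1/11$, and Lemma~\ref{lm:gamma} gives $\sG(\Lambda)$ with
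\begin{align*}
\frac{\Lambda}{1+\Lambda}=\frac{12\lambda_1}{1+4\lambda_1}\le12\,\eta_1 .
\end{align*}
Lemma~\ref{lm:tensor} and Theorem~\ref{th:gamma} then give $1-\eta_\infty(\cP^{\otimes n})\ge(1+\Lambda)^{-n}\ge(1-12\eta_1)^n$.

Appendix~\ref{app:large} proves $\lambda_\infty\le K\max\{1,\lambda_1\}$. Hence $1+\lambda_\infty\le(1+K)(1+\lambda_1)$, which is \eqref{eq:main2}.
\end{IEEEproof}

\begin{remark}
{\em Each forecast involves only one processor. The upper bounds therefore remain valid when the processors have different families $\cP_i$, with $\eta_1$ replaced by $\max_i\eta_1(\cP_i)$.}
\end{remark}

\subsection{Sharpness}

Suppose no processor speaks twice. Then the speaker's sample still has law $P_w$ given $W=w$ and the past, so the chain rule gives \eqref{eq:goal} with $\eta=\eta_1$. This is the argument behind \cite[Theorem~8]{XR}. One might hope that the same constant works for all protocols. It does not.

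\begin{theorem}\label{th:counter}
There is a finite family $\cP$ on a finite alphabet with $\eta_\infty(\cP)>\eta_1(\cP)$. The strict inequality is witnessed by a protocol in which every processor speaks at most twice.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:counter}.
\end{IEEEproof}

The supremum over priors in $\eta_1$ is also necessary, although noninteractive protocols do not need it \cite[Theorem~6]{XR}.

\begin{example}
Let $X$ consist of $k$ independent uniform $N$-bit strings. Let $W$ consist of an independent uniform index $J\in\{1,\dots,k\}$ and the $J$th string.
\end{example}
Superadditivity of relative entropy with respect to a product measure gives $\eta(P_X,P_{W|X})\le1/k$. Let processor 1 announce the first $\lceil\sqrt N\rceil$ bits of each of its strings. Processor 2 announces the first index at which its own prefix agrees, together with that string. This reveals $W$ with probability $1-o(1)$ using $N+o(N)$ bits. Thus $I(W;\Pi)/I(X^2;\Pi)\to1$ as $N\to\infty$, for every fixed $k$.

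\section{Bayes risk lower bounds}\label{sec:risk}

Consider protocols with $M$ transmissions. In each, a processor chosen on the basis of the past forms a $b$-bit message and sends it through $T$ uses of a discrete memoryless channel. All channel outputs are public. Let $C$ be the capacity of the channel and $\eta_{\rm ch}$ its SDPI constant, maximized over input laws. Put
\begin{align*}
\mathcal B=M\min\big\{\big(1-(1-\eta_{\rm ch})^T\big)\,b\ln2,\ CT\big\}.
\end{align*}
The Bayes risk $R_{\rm B}$ is the infimum of $\E\,\ell(W,\wh W)$ over such protocols and all estimators $\wh W(\Pi)$, for a distortion function $\ell\ge0$.

\begin{corollary}\label{co:risk}
Let $\eta$ be any upper bound on $\eta_\infty$ for the family observed by one processor. With $n$ samples per processor, one may take $\eta=12n\,\eta_1(\cP)$. Then $I(W;\Pi)\le\eta\mathcal B$, and
\begin{align*}
R_{\rm B}\ge\sup_{\rho>0}\rho\Big(1-\frac{\eta\mathcal B+\ln2}{\ln(1/\mathcal L(\rho))}\Big),\qquad\text{where }\mathcal L(\rho)=\sup_w\PP[\ell(W,w)<\rho].
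\end{align*}
If $W\in\R^d$ has differential entropy $h(W)$ and $\ell$ is the squared Euclidean distance, then
\begin{align*}
R_{\rm B}\ge\frac{d}{2\pi e}\,e^{2(h(W)-\eta\mathcal B)/d}.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Given the past, the outputs of one transmission carry at most $CT$ nats about $X^m$. They also carry at most a fraction $1-(1-\eta_{\rm ch})^T$ of the information in the $b$-bit message (\cite{PW}; see \cite[Lemma~8]{XR}). Thus $I(X^m;\Pi)\le\mathcal B$ and $I(W;\Pi)\le\eta\mathcal B$. The two displayed bounds hold with $I(W;\Pi)$ in place of $\eta\mathcal B$ by \cite[Theorems~1 and~3]{XR}.
\end{IEEEproof}

We now evaluate the coefficient in three settings.

\subsection{Bounded likelihood ratios}

\begin{example}\label{ex:ratio}
Each processor holds $n$ samples, and ${\rm d}P_w/{\rm d}P_{w'}\ge\alpha>0$ for all $w,w'$.
\end{example}

\begin{corollary}\label{co:ratio}
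In Example~\ref{ex:ratio},
\begin{align*}
\eta_\infty(\cP^{\otimes n})\le\min\Big\{\Big(\frac{1-\alpha^n}{1+\alpha^n}\Big)^2,\ 12n\Big(\frac{1-\alpha}{1+\alpha}\Big)^2\Big\}.
\end{align*}
\end{corollary}
\begin{IEEEproof}
At a node $v$, the kernel from the speaker's data to $W$ has the form $\sK(w|x)\propto\pi_v(w)P_w^{\otimes n}(x)$ for some weights $\pi_v$. Its cross-ratios $\sK(w|x)\sK(w'|x')/(\sK(w|x')\sK(w'|x))$ are at most $\alpha^{-2n}$. The same holds for its reverse kernel $\sK^*$ under any input law.

If the likelihood ratio of two distributions lies in $[a_1,a_2]$, their total variation distance is at most
\begin{align*}
\frac{(a_2-1)(1-a_1)}{a_2-a_1}\le\frac{\sqrt{a_2}-\sqrt{a_1}}{\sqrt{a_2}+\sqrt{a_1}}.
\end{align*}
So $\sK$ and $\sK^*$ each contract oscillations of functions by Birkhoff's factor $\vartheta=(1-\alpha^n)/(1+\alpha^n)$ \cite{Birkhoff}. The squared maximal correlation is an eigenvalue of $\sK\sK^*$ with a nonconstant eigenfunction, and hence is at most $\vartheta^2$. Its supremum over input laws equals $\sup_\mu\eta(\mu,\sK)$ \cite{AG}. The message $Y$ sent at $v$ therefore satisfies $I(W;Y|v)\le\vartheta^2I(X^m;Y|v)$, and the chain rule gives the first bound. The second follows from the first with $n=1$ and \eqref{eq:main3}.
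\end{IEEEproof}

The first bound is smaller than the coefficient $1-\alpha^n$ of \cite[Theorem~8]{XR} for every $\alpha<1$ and every $n$. For $n=1$ it is attained by the binary symmetric channel with crossover probability $\alpha/(1+\alpha)$. If $\alpha=e^{-\eps}$ and $n\eps\le1$, the earlier coefficient is of order $n\eps$, while the second bound is at most $3n\eps^2$.

\subsection{Gaussian location model}

\begin{example}\label{ex:gauss}
The parameter has an arbitrary prior on a subset of $\R^d$ of Euclidean diameter $\Delta>0$. Each processor holds $n$ samples from $N(w,\sigma^2\mathbf I_d)$.
\end{example}

\begin{corollary}
In Example~\ref{ex:gauss}, $\eta_\infty(\cP^{\otimes n})\le1-e^{-n\Delta^2/\sigma^2}$.
\end{corollary}
\begin{IEEEproof}
The likelihood ratio $L$ is lognormal with mean $1$ and $\Var\ln L=a\le n\Delta^2/\sigma^2$. Let $F(s)=\E e^{-sL}$. A Gaussian change of measure and the convexity of $F$ give
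\begin{align*}
-F'(s)=F(e^as)\ge F(s)+(e^a-1)sF'(s).
\end{align*}
Hence $F$ satisfies \eqref{eq:ode} with $1+\Lambda=e^{n\Delta^2/\sigma^2}$, and Theorem~\ref{th:gamma} applies.
\end{IEEEproof}

This bound does not depend on the dimension, and requires neither truncation of the samples nor a product prior.

\subsection{Parameters with independent components}

\begin{example}\label{ex:product}
The parameter $W=(W_1,\dots,W_d)$ has independent components in $\sW$. Given $W=w$, each processor's sample has law $P_{w_1}\otimes\dots\otimes P_{w_d}$.
\end{example}

\begin{corollary}
In Example~\ref{ex:product}, inequality \eqref{eq:goal} and the bounds of Corollary~\ref{co:risk} hold with the one-component coefficient $\eta=\eta_\infty(\cP)\le12\,\eta_1(\cP)$.
\end{corollary}
\begin{IEEEproof}
Let $X_{[j]}$ collect the $j$th components of all samples, and let $W_{-j}$ denote $W$ without $W_j$. Given $W_{-j}$, the other components of the samples act as private randomness. Hence
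\begin{align*}
I(W;\Pi)\le\sum_jI(W_j;\Pi|W_{-j})\le\lambda_\infty\sum_jI(X_{[j]};\Pi|W)\le\lambda_\infty I(X^m;\Pi|W).
\end{align*}
The first step uses the independence of the $W_j$. The last uses the independence of the $X_{[j]}$ given $W$.
\end{IEEEproof}

\section{Conclusion}

We have compared the contraction of information in multi-round protocols with that of a single message.
\begin{itemize}
\item For every model, the two coefficients agree up to a factor of $12$, and their distances from $1$ agree up to an absolute constant factor (Theorem~\ref{th:main}).
\item They need not be equal, even for identically distributed samples and two turns per processor (Theorem~\ref{th:counter}).
\item A condition on pairs of distributions bounds the multi-round coefficient (Theorem~\ref{th:gamma}). It leads to Bayes risk bounds for arbitrary priors and noisy channels (Section~\ref{sec:risk}).
\end{itemize}
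We have not determined the best constant in \eqref{eq:main1}. Our results place it in $(1,12]$.

\appendices

\section{Proof of Lemma~\ref{lm:gamma}}\label{app:gamma}

Put $\kappa=1/(4\lambda_1)\ge11/4$ and $j=1/\Lambda=(\kappa-2)/3$. Fix $w,w'$, and let $L={\rm d}P_{w'}/{\rm d}P_w$ and $\phi(s)=-\ln P_we^{-sL}$. We must show that
\begin{align*}
F(s):=\phi(s)-j\ln(1+s/j)\ge0\qquad(s\ge0).
\end{align*}
For a given $s$, set $f=e^{\phi(s)-sL}$, so that $P_wf=1$. Let $z=P_{w'}f=\phi'(s)$ and $D=D_w(f)=\phi(s)-sz$. Since $\phi$ is concave and $\phi'(0)=1$, we have $z\le1$.

\emph{Step 1: a one-sided inequality.} The function $\ln f$ is nonincreasing in $L$. Chebyshev's association inequality under the law $fP_w$ gives $P_w[fL\ln f]\le zD$. Thus $D_{w'}(f)\le D-\ln z$, and \eqref{eq:pair2} yields
\begin{align}\label{eq:defect}
D\ge\kappa\Psi(z)+\tfrac12\ln z .
\end{align}

\emph{Step 2: the variance of $L$.} Let $\kappa'=\kappa-1/2$. Substitute \eqref{eq:defect} into $\phi(s)=D+sz$ and minimize over $z>0$. This gives
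\begin{align*}
\phi(s)\ge\kappa'\ln\frac{\kappa+s}{\kappa'}-\frac12\ge\kappa'\ln\Big(1+\frac s\kappa\Big)-\frac1{8\kappa-2},
\end{align*}
where we used $\ln(1+x)\ge2x/(2+x)$ at $x=1/(2\kappa')$. The same bound holds with $w$ and $w'$ exchanged. Therefore
\begin{align*}
P_wL^2=P_{w'}L=\int_0^\infty P_{w'}e^{-s/L}\,{\rm d}s\le e^{1/(8\kappa-2)}\frac{\kappa}{\kappa-3/2}\le\frac{8\kappa-2}{8\kappa-3}\cdot\frac{\kappa}{\kappa-3/2}.
\end{align*}
Since $\kappa\ge11/4$,
\begin{align*}
\Var_{P_w}L\le\frac{3/2+\kappa/(8\kappa-3)}{\kappa-3/2}\le\frac{5/3}{\kappa-3/2}\le\frac{7}{3(\kappa-1)}.
\end{align*}

\emph{Step 3: $s\le1/2$.} For $x\ge-1$ we have $e^{-sx}\le1-sx+x^2(e^s-1-s)$, and here $e^s-1-s\le\frac35s^2$. Taking $x=L-1$ gives $s-\phi(s)\le\frac{7s^2}{5(\kappa-1)}$. On the other hand, Jensen's inequality gives
\begin{align*}
s-j\ln\Big(1+\frac sj\Big)=\int_0^s\frac{t\,{\rm d}t}{j+t}\ge\frac{s^2}{2(j+2s/3)}\ge\frac{3s^2}{2(\kappa-1)}.
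\end{align*}
Hence $F(s)\ge0$.

\emph{Step 4: $s>1/2$.} Since $\min L>0$, we have $F(s)\to\infty$ as $s\to\infty$. If $F$ took a negative value, it would have a negative minimum at some $s>1/2$. At that point $z=j/(j+s)$, and so $F(s)=D-j\Psi(z)$. The inequality $-\ln z\ge2(1-z)/(1+z)$ gives
\begin{align*}
-\tfrac12\ln z\le\frac{\Psi(z)}{1-z}=\Big(1+\frac js\Big)\Psi(z)\le(1+2j)\Psi(z).
\end{align*}
By \eqref{eq:defect}, $F(s)\ge(\kappa-1-3j)\Psi(z)=\Psi(z)\ge0$, a contradiction.

\section{Proof of \eqref{eq:main2}}\label{app:large}

Assume $\lambda_1<\infty$ and put $\lambda=\max\{1,\lambda_1\}$. We prove $\lambda_\infty\le K\lambda$ by constructing a forecast that satisfies \eqref{eq:forecast} with $\Lambda=K\lambda$.

\subsection{Preliminary estimates}

We may assume that every message is a bit, and that $k_v(x):=k_v(1|x)$ satisfies $|k_v(x)-\frac12|\le1/(20\lambda)$. Indeed, first send each message bit by bit. Then replace each bit by $N$ independent copies, each flipped with probability $\frac12-\frac1{20\lambda}$, and continue according to their majority. The sequence of majorities is a function of the new transcript. Given the majorities and the intended bits, the new transcript is independent of $(W,X^m)$. These two sequences agree with probability tending to $1$ as $N\to\infty$, so both sides of \eqref{eq:goal2} converge to their original values.

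Fix a processor. At its nodes, let $\mu_w(v)$ and $\sigma_w^2(v)$ be the mean and variance of $k_v$ under $P_w^v$. Under $\PP_w$, the process $D_w(v)$ is a submartingale along the path. Its expected increment at such a node is $I(X;Y|W=w,v)$, which is at least $2\sigma_w^2(v)$ by Pinsker's inequality. Hence, for any node $v_0$,
\begin{align}\label{eq:varsum}
\E_w\Big[\sum_v\sigma_w^2(v)\,\Big|\,v_0\Big]\le\tfrac12\E_w[D_w(\Pi)\,|\,v_0],
\end{align}
where the sum is over the processor's nodes on the path from $v_0$ onward. We need four further estimates.

\emph{(i) One step.} Let $F$ and $F'$ be the densities of $P_w^v$ and $P_w^{vy}$ with respect to $P_w$. Both $F/F'$ and $F'/F$ are at most $1+1/(4\lambda)$, and $P_w[F'|\ln F'|]\le D_w(vy)+1$. Comparing $P_w[F\ln F]$ first with $P_w[F\ln F']$ and then with $P_w[F'\ln F']$ gives
\begin{align}\label{eq:step}
\lambda D_w(v)\le2\lambda D_w(vy)+1 .
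\end{align}

\emph{(ii) Small densities.} Since $D(Q\|P)=P[\Phi({\rm d}Q/{\rm d}P)]$ and $\Phi\ge1/7$ on $[0,1/2]$,
\begin{align}\label{eq:small}
P[{\rm d}Q/{\rm d}P<1/2]\le7D(Q\|P).
\end{align}

\emph{(iii) Overlap.} Let $\omega=\sum_x\min\{P_w(x),P_{w'}(x)\}$. Apply \eqref{eq:pair2} to $f=1+t\I\{P_w>P_{w'}\}$ and let $t\downarrow0$. The terms of order $t^2$ give $(1-\omega)^2\le2\lambda\omega$, so $\omega\ge1/(8\lambda)$.

Suppose that $\lambda D_w(v)$ and $\lambda D_{w'}(v)$ are at most $1/224$. By \eqref{eq:small}, the measure $\min\{P_w^v,P_{w'}^v\}$ then has mass at least $1/(32\lambda)$. Integrating $(\mu_w-\mu_{w'})^2\le2(k_v-\mu_w)^2+2(k_v-\mu_{w'})^2$ against it gives
\begin{align}\label{eq:overlap}
\big(\mu_w(v)-\mu_{w'}(v)\big)^2\le64\lambda\big(\sigma_w^2(v)+\sigma_{w'}^2(v)\big).
\end{align}

\emph{(iv) Change of parameter.} For all $w,w'$ and all nonzero $F\ge0$,
\begin{align}\label{eq:transfer}
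\lambda P_{w'}F\ge K^{-1}e^{-3\lambda D_w(F)}P_wF .
\end{align}
To prove this, normalize $P_wF=1$ and write $D=D_w(F)=P_w\Phi(F)$. Put
\begin{align*}
A=e^{2D+2},\qquad\delta=\tfrac18e^{-1-2\lambda D},\qquad h=\min\{F,A\}+\delta .
\end{align*}
Since $(\ln A-1)P_w[F\I\{F>A\}]\le D$, we have $P_wh\ge1/2$. Subadditivity of $\Ent$ gives $\Ent_{P_w}(h)\le P_w\Phi(\min\{F,A\})\le D$. Also,
\begin{align*}
\Ent_{P_{w'}}(h)\le\delta P_{w'}\Phi(h/\delta)\le\ln(1+A/\delta)\,P_{w'}F\le(6+4\lambda D)P_{w'}F .
\end{align*}
Now \eqref{eq:pair1}, applied to $h$, gives $4\delta\le2\delta+2\lambda(7+4\lambda D)P_{w'}F$. This implies \eqref{eq:transfer}.

\subsection{The first phase of the forecast}

Write $R_w(v)=c(v)/g_w(v)$. For any forecast $c$, this is a $\PP_w$-martingale. Call $w$ \emph{fresh} at $v$ if $\lambda D_w(v)\le1/224$ and $\frac12\le R_w(v)\le2$. Let $\tau$ be the first node on the path at which no parameter is fresh. Before $\tau$, the forecast gives the bit $1$ probability $\mu_{w'}(v)$, where $w'$ minimizes $\sigma^2_{w'}(v)$ among the fresh parameters.

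Fix $w$ and put $\mathcal C=\lambda\E_wD_w(\Pi)$. Let $\tau_w$ be the first node at which $w$ is not fresh. We write $\tau=\infty$ or $\tau_w=\infty$ if the node does not exist. Let $\tau'$ equal $\tau_w$ if it exists, and $\Pi$ otherwise.

For $a,a'\in[0.45,0.55]$, the relative entropy and the $\chi^2$-divergence between ${\rm Bern}(a)$ and ${\rm Bern}(a')$ are at most $5(a-a')^2$. By \eqref{eq:overlap}, each step before $\tau_w$ therefore increases $-\ln R_w$ by at most $640\lambda\sigma_w^2(v)$ in expectation. By \eqref{eq:varsum} and optional stopping,
\begin{align*}
\E_w\Psi(R_w(\tau'))=-\E_w\ln R_w(\tau')\le320\,\mathcal C,\qquad\lambda\E_wD_w(\tau')\le\mathcal C .
\end{align*}
Markov's inequality gives $\PP_w[\tau_w<\infty]\le K\mathcal C$. One step changes $R_w$ by a factor of at most $2$, so $R_w(\tau_w)\le4$. Consequently
\begin{align}\label{eq:phase1}
-\E_w\ln R_w(\Pi)\le K\mathcal C+\E_w\big[-\I\{\tau_w<\infty\}\ln R_w(\Pi)\big].
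\end{align}

If some $w'$ is fresh at $v$, then \eqref{eq:pair1} gives $-\ln R_w(v)\le K+\lambda D_w(v)$. The event $\{\tau_w<\infty,\ \tau=\infty\}$ thus contributes at most $K\mathcal C$ to \eqref{eq:phase1}. If $\tau<\infty$, the same bound at the parent of $\tau$, together with \eqref{eq:step}, gives
\begin{align}\label{eq:start}
-\ln R_w(\tau)\le K\big(1+\lambda D_w(\tau)\big).
\end{align}
Since $\PP_w[\tau<\infty]\le\PP_w[\tau_w<\infty]\le K\mathcal C$, it remains to continue the forecast from $\tau$ so that, for every $w$,
\begin{align}\label{eq:phase2}
\E_w[-\ln R_w(\Pi)\,|\,\tau]\le K\big(1+\lambda\E_w[D_w(\Pi)\,|\,\tau]\big).
\end{align}

\subsection{The second phase of the forecast}

For each integer $t\ge1$ we define a forecast $b_t$ on the subtree at $\tau$, starting from $b_t(\tau)=c(\tau)$. At a node $v$ of the processor, call $w'$ \emph{eligible} if $g_{w'}(v)\le e^tb_t(v)$. If an eligible parameter exists, let $w_v$ be one with the least variance, and put $a_v=\lambda\sigma_{w_v}^2(v)$. Call $v$ \emph{active} if $w_v$ exists and $a_v+\sum_{v'}a_{v'}\le t$, where $v'$ ranges over the earlier active nodes on the path. The forecast $b_t$ gives the bit $1$ probability $\mu_{w_v}(v)$ at active nodes, and $1/2$ at the processor's other nodes.

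For a node $u$ of the subtree, define
\begin{align}\label{eq:hedge}
c_t(u)=\Big(1-\frac1{2t}\sum_va_v\Big)b_t(u)+\frac{\lambda}{2t}\sum_v\frac{b_t(v)}{g_{w_v}(v)}\,P_{w_v}\big[(k_v-\mu_{w_v}(v))^2f_u\big],
\end{align}
with both sums over the active proper ancestors $v$ of $u$. This satisfies the forecast identities. Existing terms are additive over the children of the processor's nodes. At an active $u$, the new term sums over the children to $a_ub_t(u)/(2t)$, which is exactly what the first term loses. Since $c_t(\tau)=c(\tau)$, we may continue $c$ by $c=\sum_{t\ge1}2^{-t}c_t$.

Fix $w$ and condition on $\tau$. Summing over the processor's nodes on the path from $\tau$ onward, put
\begin{align*}
U=\lambda\sum_v\sigma_w^2(v),\qquad V=\lambda\sum_vP_w^\Pi\big[(k_v-\mu_w(v))^2\big].
\end{align*}
By the tower property, $U$ and $V$ have the same mean, and \eqref{eq:varsum} bounds it.

For a given $t$, let $\Delta_v=\mu_w(v)-\mu_{w_v}(v)$, and let $S=\sum\Delta_v^2$ over the active nodes of the path. At an active node, $g_w/b_t$ is multiplied by a factor whose conditional mean is at most $1+5\Delta_v^2\le e^{5\Delta_v^2}$. Apply the maximal inequality for nonnegative supermartingales. Outside an event $\mathcal N_t$ of probability at most $e^{-t/3}$, all partial sums of the increments of $\ln(g_w/b_t)$ over active nodes are at most $t/3+5S$.

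Using \eqref{eq:start}, choose $K$ so that
\begin{align*}
t_0=K\big(1+\lambda D_w(\tau)\big)+U+240V
\end{align*}
is at least $-3\ln R_w(\tau)$. We claim that, if $t\ge t_0$ and $\mathcal N_t$ does not occur, then
\begin{align}\label{eq:claim}
c_t(\Pi)\ge K^{-1}e^{-t-48\lambda D_w(\Pi)}g_w(\Pi).
\end{align}

\emph{Case 1: $S\le t/15$.} We argue by induction along the path. If all earlier nodes of the processor in the subtree were active, then $\ln(g_w/b_t)\le t/3+t/3+5S\le t$ at the current node. So $w$ is eligible and $a_v\le\lambda\sigma_w^2(v)$. Since $U\le t$, the current node is active too. At the leaf we obtain $c_t(\Pi)\ge\frac12b_t(\Pi)\ge\frac12e^{-t}g_w(\Pi)$.

\emph{Case 2: $S>t/15$.} Here $S\ge16V$. For an active $v$, let $A_v=\{x:|k_v(x)-\mu_w(v)|\le|\Delta_v|/2\}$. Chebyshev's inequality gives
\begin{align*}
\lambda\sum_v\Delta_v^2P_w^\Pi(A_v^c)\le4V .
\end{align*}
Hence the active nodes with $\lambda P_w^\Pi(A_v^c)\le1/2$ contribute at least $S-8V\ge S/2$ to $S$.

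For such a node, put $F=f_\Pi\I_{A_v}/g_w(\Pi)$. Then $P_wF\ge1/2$, and \eqref{eq:small} gives
\begin{align*}
\Ent_{P_w}(F)\le P_w\Phi(F)\le D_w(\Pi)+P_w(A_v^c)\le8D_w(\Pi)+2P_w^\Pi(A_v^c).
\end{align*}
Thus $\lambda D_w(F)\le16\lambda D_w(\Pi)+2$. On $A_v$ we have $|k_v-\mu_{w_v}(v)|\ge|\Delta_v|/2$, so \eqref{eq:transfer} gives
\begin{align*}
\lambda P_{w_v}\big[(k_v-\mu_{w_v}(v))^2f_\Pi\big]\ge K^{-1}\Delta_v^2\,e^{-48\lambda D_w(\Pi)}g_w(\Pi).
\end{align*}
Insert this into \eqref{eq:hedge}, and use $b_t(v)/g_{w_v}(v)\ge e^{-t}$ and $S/2\ge t/30$. This proves \eqref{eq:claim}.

Let $t^*$ be the least integer $t\ge t_0$ for which $\mathcal N_t$ does not occur. Then $t^*\le t_0+1+\sum_t\I\{\mathcal N_t\}$, and the last sum has mean at most $K$. By \eqref{eq:claim},
\begin{align*}
-\ln R_w(\Pi)\le K+2t^*+48\lambda D_w(\Pi).
\end{align*}
Taking conditional expectations, and using \eqref{eq:varsum} and $D_w(\tau)\le\E_w[D_w(\Pi)|\tau]$, we obtain \eqref{eq:phase2}. Lemma~\ref{lm:forecast} now gives $\lambda_\infty\le K\lambda$.

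\section{Proof of Theorem~\ref{th:counter}}\label{app:counter}

The idea is to split a nearly optimal message into two parts. Between the parts, other processors determine, at almost no loss of efficiency, whether the second part is worth sending. Symbols in this appendix are local to it.

\subsection{The family}

We choose a large $L$, then a small $\gamma>0$, then a small $u>0$, and finally let $R\to\infty$. Set
\begin{gather*}
p=e^{-L},\qquad\eps=\frac1{3L},\qquad\beta=L^{-2},\qquad L'=L-L^{-2},\qquad\delta=u\sqrt{L'/R},\\
\lambda_0=\frac{u^2}{2R}=\frac{\delta^2}{2L'},\qquad N=\Big\lceil\frac{\ln(1/u)}{u^2}\Big\rceil,\qquad M=\Big\lceil\frac{\gamma}{2p\beta\delta^2}\Big\rceil,\qquad J=(M+1)2^N .
\end{gather*}
Note that $J=O(R)$ as $R\to\infty$.

Let $W=(V,S)$, where $V$ is uniform on $[0,1]$ and $S$ is an independent uniform sign. Put $B=\I\{V\le\eps\}$. The alphabet is $\{0,1,-1\}\cup(\{1,\dots,J\}\times\{\pm1\})$. With $\zeta=1-Je^{-R}$, define a base law by
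\begin{align*}
P(\pm1)=\zeta p,\qquad P(0)=\zeta(1-2p),\qquad P(j,\pm1)=e^{-R}/2 .
\end{align*}
Let $P_W=(1+s_W)P$, where, for $x\in\{0,\pm1\}$,
\begin{align*}
s_W(x)=\begin{cases}\delta(|x|-2p),&B=1,\\ \delta Sx,&B=0,\end{cases}
\qquad\quad s_W(j,y)=uy\,{\rm sgn}(V-\theta_j).
\end{align*}
The thresholds $\theta_1,\dots,\theta_J$ are specified below. We have $Ps_w=0$, and $|s_w|\le u$ once $R\ge L$. Only finitely many distinct laws $P_w$ occur. Merging parameters with the same law changes none of the mutual informations, so the family may be regarded as finite.

\subsection{The single-message constant}

We show that, for any thresholds and all large $R$,
\begin{align}\label{eq:l1}
\lambda_1\le\frac{1+2u}{(1-u)^2}\,\lambda_0 .
\end{align}
Let $\xi=(s_w-s_{w'})/2$. On $\{0,\pm1\}$, this function is $0$, $\pm\delta x$, or $\pm\delta(\I\{x=y\}-p)$ for some sign $y$. Using symmetrization in the last case, we get
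\begin{align}\label{eq:mgf}
Pe^{t\xi}\le1+2p(\cosh\delta t-1)+Je^{-R}(\cosh ut-1).
\end{align}

For large $L$ we have $1+2p(\cosh x-1)\le e^{x^2/(4L')}$ for all real $x$. If $|x|\le L/2$, this follows from $2p(\cosh x-1)\le x^2e^{-L/2}$. If $|x|>L/2$, the inequality $|x|\le L'+x^2/(4L')$ gives
\begin{align*}
1+2p(\cosh x-1)\le1+pe^{|x|}\le\big(e^{-L/16}+e^{-1/L^2}\big)e^{x^2/(4L')}\le e^{x^2/(4L')}.
\end{align*}
So the first two terms of \eqref{eq:mgf} total at most $e^{\lambda_0t^2/2}$.

For the third term, use $\cosh x-1\le\frac12x^2e^{|x|}$ and $u|t|\le\frac{R}{1+u}+\frac{(1+u)\lambda_0t^2}{2}$. The term is at most
\begin{align*}
JR\,e^{-uR/(1+u)}\lambda_0t^2e^{(1+u)\lambda_0t^2/2}\le\tfrac12u\lambda_0t^2e^{(1+u)\lambda_0t^2/2}
\end{align*}
for large $R$. Therefore $Pe^{t\xi}\le e^{(1+2u)\lambda_0t^2/2}$ for all $t$.

Now let $f\ge0$ with $Pf=1$, and put $g(w)=P_wf\ge1-u$. The variational formula gives
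\begin{align*}
\tfrac14\big(g(w)-g(w')\big)^2=(P[f\xi])^2\le2(1+2u)\lambda_0\Ent_P(f).
\end{align*}
The variance of $g$ under any prior $\pi$ obeys the same bound. Also $\Ent_\pi(g)\le\Var_\pi(g)/(2(1-u))$ by Taylor's formula, and $\Ent_{P_w}(f)\ge(1-u)\Ent_P(f)$ because $P_w\ge(1-u)P$. By \eqref{eq:ent}, these estimates prove \eqref{eq:l1}.

\subsection{The protocol}

\begin{enumerate}
\item Each of the first $M$ processors says ``yes'' with probability $\beta$ if its sample is $\pm1$, and says ``no'' otherwise. Let $Y$ be the number of ``yes'' answers.
\item The following step is repeated $N$ times. Take $j$ such that $\theta_j$ is the current posterior median of $V$. Unused processors are asked in turn. Each passes unless its sample has the form $(j,y)$, in which case it announces $y$ and the step ends. After the $N$ steps, let $\wh B$ be the more probable value of $B$.
\item If $\wh B=0$, every processor that said ``yes'' announces its sample.
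\end{enumerate}
A pass has probability $1-e^{-R}$ under every parameter. The medians are therefore determined by $Y$ and the signs announced so far, independently of the list of thresholds. There are at most $J$ of them, and we take the thresholds to include them all. Stage 2 uses an unbounded number of processors, with finite mean. A strict violation of \eqref{eq:goal2} survives truncation to a large finite number of messages.

Call the contributions of a stage to $I(W;\Pi)$ and to $I(X^m;\Pi|W)$, under the chain rule, its \emph{gain} and its \emph{cost}. For a bounded variable $A$ and an independent standard normal $Z$, write $\mathcal I_A(r)=I(A;\sqrt rA+Z)$. We use the standard expansion $\mathcal I_A(r)=\frac r2\Var A+o(r)$ as $r\to0$. Below, $o(1)$ refers to $R\to\infty$, and $h_2$ is the binary entropy function.

\emph{Stage 1.} Given $W$, the count $Y$ is binomial with $M$ trials and success probability $a\beta$, where $a=2p\zeta(1+\delta(1-2p)B)\to2p$. Thus $\delta^2Y\to\gamma$ in $L^1$. After centering and scaling, $Y$ converges in law jointly with $B$ to $\sqrt rB+Z$, where
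\begin{align*}
r=\frac{\gamma(1-2p)^2}{1-2p\beta}\ge(1-4p)\gamma .
\end{align*}
By lower semicontinuity of mutual information, the gain is at least $\mathcal I_B((1-4p)\gamma)-o(1)$. Given $W$, each processor costs $h_2(a\beta)-ah_2(\beta)\le a\beta(\ln(1/a)+\beta)$. Hence $\delta^2$ times the cost is at most $\gamma(L-\ln2+\beta)+o(1)$.

\emph{Stage 2.} Given the past, each announced sign is a uniform bit observed through a binary symmetric channel with crossover probability $(1-u)/2$. The gain is thus at least $Nu^2/2$. Each reply has entropy at most $e^{-R}(R+2)$, and a step takes $e^R$ replies on average. The cost is at most $N(R+2)$. By \eqref{eq:l1}, the gain minus $\lambda_1$ times the cost is at least $-KNu^3-o(1)$.

Let $q$ be the posterior probability of the less likely value of $B$. The corresponding interval of values of $V$ lies on one side of the median. One step therefore multiplies its probability by $1+u$ or $1-u$, each with probability $1/2$. So $\E\sqrt q$ is multiplied by at most $(\sqrt{1+u}+\sqrt{1-u})/2\le1-u^2/8$ per step, and
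\begin{align*}
\PP[\wh B\ne B]\le e^{-Nu^2/8}\le u^{1/8}.
\end{align*}

\emph{Stage 3.} The sign $S$ is independent of $V$ and the first two stages jointly. The gain is at least the information about $S$ given these variables. On the event $B=\wh B=0$, the stage reveals $Y$ conditionally independent signs with mean $\delta S$. The central limit theorem and lower semicontinuity show that the gain is at least $(1-\eps-u^{1/8})\mathcal I_S(\gamma)-o(1)$. The cost is at most $\E[Y\I\{\wh B=0\}]\ln2$. Hence $\delta^2$ times the cost is at most $\gamma(1-\eps+u^{1/8})\ln2+o(1)$.

Adding the three stages and using \eqref{eq:l1}, we obtain
\begin{align*}
\liminf_{R\to\infty}\big[I(W;\Pi)-\lambda_1I(X^m;\Pi|W)\big]\ge{}&\mathcal I_B((1-4p)\gamma)+(1-\eps)\mathcal I_S(\gamma)\\
&-\frac\gamma2\cdot\frac{L-\eps\ln2+\beta}{L'}-Ku^{1/8}.
\end{align*}
As $\gamma\to0$, the first three terms on the right equal $\frac\gamma2\Gamma_L+o(\gamma)$, where
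\begin{align*}
\Gamma_L=(1-4p)\eps(1-\eps)+1-\eps-\frac{L-\eps\ln2+\beta}{L'}=\Big(\frac{\ln2}{3}-\frac19\Big)\frac1{L^2}+O(L^{-3}).
\end{align*}
This is positive for large $L$. Choosing $L$, $\gamma$, $u$, and $R$ in that order gives $I(W;\Pi)>\lambda_1I(X^m;\Pi|W)$. Hence $\eta_\infty>\eta_1$.

\end{document}
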